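\documentclass[12pt]{amsart}
\usepackage{amssymb, latexsym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\eps{\varepsilon}
\newcommand\N{\mathbb{N}}
\newcommand\U{\mathcal{U}}
\newcommand\cS{\mathcal{S}}
\newcommand\cG{\mathcal{G}}
\newcommand\bi{\mathbf{i}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Lim}{Lim}

\title[The weak fixed point property via the simplex]
{The weak fixed point property via Lipschitz images of the simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Banach space has the weak fixed point property in every equivalent norm if
its Szlenk index is at most $\omega$, if it has nontrivial type, or if it is
strongly regular. Spaces of the first two kinds may be combined repeatedly
through $c_0$-sums, $\ell^r$-sums ($1<r<\infty$), and spaces of continuous
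functions on scattered compact sets, and a strongly regular summand may then
be added. In particular, $C(L)$ has the weak fixed point property if and only
if $L$ is scattered, and a $C^*$-algebra has it if and only if its dual has
the Radon-Nikod\'ym property.
\end{abstract}

\maketitle

A Banach space $X$ has the weak fixed point property if every nonexpansive
self-map of a nonempty, weakly compact, convex subset of $X$ has a fixed
point. Alspach \cite{Al} showed that $L^1$ does not have this property, and
for many years most of the conditions known to imply it depended on the
particular norm. Garc\'ia-Falset \cite{GF} used the inequality $R(X)<2$,
recalled below, and Garc\'ia-Falset, Llorens-Fuster, and
Mazcu\~n\'an-Navarro \cite{GLM} used uniform nonsquareness. Dowling,
Randrianantoanina, and Turett \cite{DRT} extended the latter result to
$E$-convex spaces. They also proved that $X$ has the weak fixed point
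property when $B_{X^*}$ is weak$^*$ sequentially compact and $X^*$ has the
weak$^*$ uniform Kadec-Klee property.

Several conditions that survive renorming have been found recently. A
preprint of OpenAI \cite{OA} proves that all reflexive spaces have the fixed
point property. A note of Tanaka \cite{Ta}, which we know through the account
in \cite{Ba}, extends the argument to weakly compact sets in spaces with the
Radon-Nikod\'ym property. Barroso \cite{Ba} obtained the weak fixed point
property for all renormings of $c_0$, of $c_0$-sums of Schur spaces, and of
$c_0(\ell^r)$ for $(3+\sqrt5)/2<r<\infty$.

The main result of this article, Theorem \ref{T:main}, contains all of the
positive results just listed. It concerns a class of Banach spaces that we
call tame. By Theorem \ref{T:basic}, this class includes the spaces that
satisfy the Kadec-Klee hypothesis of \cite{DRT}, the spaces of Szlenk index
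at most $\omega$, the spaces of nontrivial type, and the Schur spaces. By
Theorem \ref{T:sums}, it is closed under $c_0$-sums, under $\ell^r$-sums for
$1<r<\infty$, and under passing from $Z$ to $C(L,Z)$ with $L$ compact and
scattered. Theorem \ref{T:main} states that \emph{if $Y$ is strongly regular
and $Z$ is tame, then every Banach space isomorphic to a subspace of
$Y\oplus Z$ has the weak fixed point property.} Strong regularity is strictly
weaker than the Radon-Nikod\'ym property, so the theorem goes beyond the
earlier work even when one of the two summands is zero.

For spaces of continuous functions the outcome is a characterization. Elton,
Lin, Odell, and Szarek \cite{ELOS} proved that $C(L)$ has the weak fixed
point property when $L$ is a compact metric space of finite Cantor-Bendixson
height; see also \cite{DJ}. To our knowledge the case $L=[0,\omega^\omega]$
was open, even for the supremum norm. Corollary \ref{C:algebras} decides the
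question for every compact Hausdorff space $L$, and for every $C^*$-algebra.

Some of the tools are borrowed. Semigroups of nonexpansive maps that nearly
fix approximate fixed points go back to Bruck \cite{Br}, and compositions of
increasingly accurate resolvents are used in \cite{OA} and \cite{Ba}.
Concentration of Lipschitz maps on Hamming graphs by means of iterated weak
limits is due to Kalton and Randrianarivony \cite{KR}. The last part of the
proof of Theorem \ref{T:main} is a short form of the switching argument of
\cite{OA}. The principal new ingredients are Lemmas \ref{L:simplex} and
\ref{L:tower}. No result of \cite{Ba, OA, Ta} is assumed.

The set-up is as follows. Banach spaces are real, a complex space being
regarded as a real one, and seminorms are continuous. For a set $\Gamma$, let
$\Delta(\Gamma)$ be the convex hull of the unit vectors $e_\gamma$ of
$\ell^1(\Gamma)$, with the $\ell^1$ metric. Put $\Delta=\Delta(\N)$ and
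$\Delta_m=\conv\{e_j:j\geq m\}$. When a nonexpansive map $T$ is given, write
$d(x)=\|Tx-x\|$. The first lemma produces a Lipschitz family of approximate
fixed points indexed by the whole simplex.

\begin{lemma}\label{L:simplex}
Let $K$ be a nonempty, closed, convex set of diameter at most $1$ in a Banach
space and let $T:K\to K$ be nonexpansive. There is a $4$-Lipschitz map
$\Phi:\Delta\to K$ such that $d(\Phi(\nu))\leq 5/m$ whenever
$\nu\in\Delta_m$.
\end{lemma}

\begin{proof}
For $x\in K$ and $j\in\N$, the contraction principle gives a unique
$R_jx\in K$ with
\[
R_jx=\frac1{j!}\,x+\Big(1-\frac1{j!}\Big)TR_jx .
\]
It follows directly from this equation that $R_j$ is nonexpansive and that
\begin{equation}\label{E:resolvent}
d(R_jx)\leq 1/j!\,,\qquad \|R_jx-x\|\leq j!\,d(x).
\end{equation}

Fix $x_0\in K$. For $\nu\in\Delta$, put $r_j=\sum_{i\geq j}\nu(i)$ and
$s_j=(r_{j+1}/r_j)^2$, with $s_j=0$ if $r_j=0$. Since $s_j=0$ for large $j$,
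the equations
\[
w_j=R_j\big(s_jw_{j+1}+(1-s_j)x_0\big),\qquad j\in\N,
\]
determine points $w_j\in K$ by downward recursion. Define $\Phi(\nu)=w_1$.

Let primes refer to a second element $\nu'$ of $\Delta$. Then
\[
\|w_j-w_j'\|\leq\min(s_j,s_j')\,\|w_{j+1}-w_{j+1}'\|+|s_j-s_j'|.
\]
Iterating and using $\prod_{i<j}s_i=r_j^2$, we obtain
\[
\|w_1-w_1'\|\leq\sum_j\min(r_j,r_j')^2|s_j-s_j'|
\leq\sum_j r_jr_j'\,|s_j-s_j'|.
\]
If $r_jr_j'>0$, then $|s_j-s_j'|\leq2\,|\nu(j)/r_j-\nu'(j)/r_j'|$. Hence the
last sum is at most
\[
2\sum_j\big(\nu(j)\,|r_j'-r_j|+r_j\,|\nu(j)-\nu'(j)|\big)
\leq4\|\nu-\nu'\|_1 .
\]

If $\nu\in\Delta_m$, then $s_j=1$ for $j<m$, so
$w_1=R_1\cdots R_{m-1}w_m$. By nonexpansiveness and \eqref{E:resolvent},
\[
\|w_1-w_m\|\leq\sum_{j<m}\|R_jw_m-w_m\|\leq\sum_{j<m}\frac{j!}{m!}
\leq\frac2m .
\]
Therefore $d(w_1)\leq d(w_m)+2\|w_1-w_m\|\leq5/m$.
\end{proof}

Say that a seminorm $q$ on a Banach space $Z$ has the \emph{selection
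property} if, for every sequence of Lipschitz maps $\Phi_k:\Delta\to Z$ with
relatively weakly compact ranges, there are $\nu_i\in\Delta_i$ such that
$(\Phi_k(\nu_i))_i$ is $q$-Cauchy for every $k$. If $q'$ is a seminorm on
another Banach space $Z'$, let $q\oplus q'$ be the seminorm
$(z,z')\mapsto q(z)+q'(z')$ on $Z\oplus_1Z'$. Call $q$ \emph{tame} if
$q\oplus q'$ has the selection property whenever $q'$ has it, and call $Z$
tame if its norm is tame.

The following facts are immediate from the definitions. The zero seminorm is
tame, and a tame seminorm has the selection property. If $q$ is tame and $A$
is a bounded linear operator into $Z$, then every seminorm dominated by a
multiple of $q\circ A$ is tame. If $q_1$ and $q_2$ are tame, then so is
$q_1\oplus q_2$, and hence so is $q_1+q_2$ when both are defined on the same
space. Thus tameness of Banach spaces passes to subspaces, isomorphic copies,
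and finite direct sums. Since $\Delta$ is separable, a space is tame as soon
as its separable closed subspaces are.

\begin{theorem}\label{T:tame}
A tame Banach space has the weak fixed point property in every equivalent
norm.
\end{theorem}

\begin{proof}
Every equivalent norm is tame. Let $T$ be a nonexpansive self-map of a
nonempty, weakly compact, convex set, scaled to have diameter at most $1$,
and let $\Phi$ be as in Lemma \ref{L:simplex}. There are $\nu_i\in\Delta_i$
for which $(\Phi(\nu_i))$ converges in norm. Since $d(\Phi(\nu_i))\to0$, the
limit is a fixed point.
\end{proof}

To find tame spaces, we reduce tameness to an estimate in finitely many
variables. An \emph{$n$-array} in $Z$ is a map $F:\N^n\to Z$ with relatively
weakly compact range that has two further properties. First,
$\|F(\bi)-F(\bi')\|\leq1/n$ whenever $\bi$ and $\bi'$ differ in one
coordinate. Second, with $F_n=F$, the successive weak limits
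\[
F_{j-1}(i_1,\dots,i_{j-1})
=\text{w-}\!\lim_{i_j\to\infty}F_j(i_1,\dots,i_j),\qquad j=n,\dots,1,
\]
exist. The array is \emph{$p$-convergent}, for a seminorm $p$, if each of
these limits is also a limit with respect to $p$. Fix a free ultrafilter $\U$
on $\N$ and write $\Lim=\lim_{i_1,\U}\cdots\lim_{i_n,\U}$. For seminorms $q$
and $p$ on $Z$, let
\[
c_n(q,p)=\sup\big\{\Lim q(F(\bi)-F_0):
F\text{ is a $p$-convergent $n$-array in }Z\big\}.
\]

In the next proof, limits are adjoined to the domain of a map as new points,
in the spirit of the types of Krivine and Maurey \cite{KM}. Doing this
uncountably many times turns an approximate statement into an exact one.

\begin{lemma}\label{L:tower}
Let $q$ be a seminorm on $Z$. Suppose that, for every $\eps>0$, there are
$n\in\N$ and a tame seminorm $p$ on $Z$ with $c_n(q,p)<\eps$. Then $q$ is
tame.
\end{lemma}

\begin{proof}
A $q'$-convergent array satisfies $\Lim q'(F(\bi)-F_0)=0$, so
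\[
c_n(q\oplus q',p\oplus q')\leq c_n(q,p)
\]
for every $q'$. It therefore suffices to prove the lemma with tameness
replaced by the selection property in both the hypothesis and the conclusion.

Let $\Phi_k:\Delta\to Z$ be Lipschitz maps with relatively weakly compact
ranges, scaled to be $1$-Lipschitz. The weak closure $K_k$ of
$\Phi_k(\Delta)$ is weakly compact and norm separable, and its diameter is at
most $2$. So $\Pi=\prod_kK_k$ is separable for the pseudometric
\[
\rho(x,y)=\sum_k2^{-k}q(x_k-y_k).
\]
Call a map from $\Delta(\Gamma)$ to $\Pi$ \emph{admissible} if its
coordinates are $1$-Lipschitz. We shall extend $\Phi=(\Phi_k)$ admissibly to
larger and larger simplices, keeping the same name for the extensions.

\emph{Step 1.} Let $\Gamma$ be countable, let $\Phi:\Delta(\Gamma)\to\Pi$ be
admissible, let $(u_l)$ be a sequence in $\Delta(\Gamma)$, and let $p$ have
the selection property. We claim that, for a new point $\gamma$, there are an
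admissible extension of $\Phi$ to $\Delta(\Gamma\cup\{\gamma\})$ and elements
$u_i'\in\conv\{u_l:l\geq i\}$ such that
\begin{equation}\label{E:limit}
\Phi_k\big((1-t)\mu+tu_i'\big)\longrightarrow
\Phi_k\big((1-t)\mu+te_\gamma\big)
\end{equation}
weakly and with respect to $p$, for all $k$, $t\in[0,1]$, and
$\mu\in\Delta(\Gamma)$.

Apply the selection property to the countably many maps
\[
\nu\mapsto\Phi_k\Big((1-t)\mu+t\sum_l\nu(l)u_l\Big),\qquad\nu\in\Delta,
\]
in which $t$ and the coordinates of $\mu$ are rational, and pass to a
diagonal subsequence. This gives $u_i'$ for which the left side of
\eqref{E:limit} is $p$-Cauchy and weakly convergent. By the Lipschitz
condition, the same holds for all $t$ and $\mu$. Define the right side of
\eqref{E:limit} to be the weak limit. As $p$ is weakly lower semicontinuous,
it is a $p$-limit too. Weak lower semicontinuity of the norm shows that the
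extension is admissible.

\emph{Step 2.} Let $\Gamma$, $\Phi$, and $(u_l)$ be as in Step 1 and let
$\eps>0$. We claim that there are a countable $\Gamma'\supset\Gamma$, an
admissible extension of $\Phi$ to $\Delta(\Gamma')$, and
$v\in\Delta(\Gamma')$ with the following property: for all
$\mu\in\Delta(\Gamma)$, $s\in(0,1]$, and $N\in\N$, there is
$u\in\conv\{u_l:l\geq N\}$ such that
\begin{equation}\label{E:replace}
\rho\big(\Phi((1-s)\mu+sv),\,\Phi((1-s)\mu+su)\big)\leq\eps s .
\end{equation}

Choose $n$ and a seminorm $p$ with the selection property such that
$c_n(q,p)<\eps/2$. Use Step 1 to adjoin points
$\gamma_n,\gamma_{n-1},\dots,\gamma_1$, in this order, always with the given
sequence $(u_l)$. Let $(u^j_i)_i$ be the sequence that defines $\gamma_j$,
and put $v=\frac1n\sum_je_{\gamma_j}$. Given $\mu$ and $s$, consider
\[
F^k_j(i_1,\dots,i_j)=\frac1{2s}\,\Phi_k\Big((1-s)\mu
+\frac sn\sum_{l\leq j}u^l_{i_l}+\frac sn\sum_{l>j}e_{\gamma_l}\Big).
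\]
All terms other than $u^j_{i_j}$ are supported in
$\Gamma\cup\{\gamma_{j+1},\dots,\gamma_n\}$, which is the set to which
$\gamma_j$ was adjoined. So \eqref{E:limit} shows that $F^k_n$ is a
$p$-convergent $n$-array with successive limits $F^k_j$. The series defining
$\rho$ converges uniformly, and therefore
\[
\Lim\rho\Big(\Phi((1-s)\mu+sv),\,
\Phi\Big((1-s)\mu+\frac sn\sum_lu^l_{i_l}\Big)\Big)
\leq2s\,c_n(q,p)<\eps s .
\]
Suitable indices $i_1,\dots,i_n\geq N$ now give \eqref{E:replace}.

\emph{Step 3.} We construct elements $v_{\alpha,j}$, for $\alpha<\omega_1$
and $j\in\N$, by recursion in the lexicographic order of the pairs
$(\alpha,j)$. Start with $\Gamma=\N$ and $v_{0,j}=e_j$. For $\alpha>0$, fix
ordinals $\alpha_l<\alpha$ such that each $\beta<\alpha$ satisfies
$\beta\leq\alpha_l$ for all large $l$. At stage $(\alpha,j)$, let $\Gamma$ be
the union of the sets constructed so far. It is countable, and $\Phi$ is
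defined and admissible on $\Delta(\Gamma)$ because supports are finite. Apply
Step 2 with $u_l=v_{\alpha_l,l}$ and $\eps=2^{-j}$, and call the resulting
element $v_{\alpha,j}$. Put
\[
D(\beta,m)=\conv\{v_{\alpha,j}:\alpha\geq\beta,\ j\geq m\}.
\]
We claim that, for $\nu\in D(\beta+1,m)$ and $m'\in\N$,
\begin{equation}\label{E:descent}
\rho(\Phi(\nu),\Phi(\nu'))\leq2^{1-m}\quad\text{for some }
\nu'\in\conv\{v_{\beta,j}:j\geq m'\}.
\end{equation}

Write $\nu=\sum s_{\alpha,j}v_{\alpha,j}$ as in the definition of
$D(\beta+1,m)$, and let $(\alpha,j)$ be the largest pair that occurs. The
other terms were constructed before $v_{\alpha,j}$. Hence, by
\eqref{E:replace}, we can replace $v_{\alpha,j}$ by a convex combination of
elements $v_{\alpha_l,l}$ with $l>\max(j,m')$ and $\alpha_l\geq\beta$, while
moving the value of $\Phi$ by at most $2^{-j}s_{\alpha,j}$. Repeat this as
long as the largest pair has $\alpha>\beta$. The largest pair decreases each
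time, so the process stops after finitely many steps, at an element $\nu'$ of
the required form. The nonnegative quantity
\[
\sum_{\alpha>\beta}\sum_j2^{1-j}s_{\alpha,j}
\]
is initially at most $2^{1-m}$, and the replacement of $v_{\alpha,j}$ lowers
it by at least $2^{-j}s_{\alpha,j}$. This proves \eqref{E:descent}.

\emph{Step 4.} For each $m$, the $\rho$-closures of the sets
$\Phi(D(\beta,m))$ decrease as $\beta$ increases to $\omega_1$. Since $\Pi$
has a countable base, they are eventually constant. So there is a countable
$\beta\geq1$ such that $\Phi(D(\beta+1,m))$ is dense in $\Phi(D(\beta,m))$
for every $m$. Take any $\mu_1\in D(\beta,1)$. Given $\mu_m\in D(\beta,m)$,
density and \eqref{E:descent} provide $\mu_{m+1}\in D(\beta,m+1)$ with
\[
\rho(\Phi(\mu_m),\Phi(\mu_{m+1}))\leq2^{2-m}.
\]
Since $\mu_m\in D(1,m)$, we may also apply \eqref{E:descent} with $0$ in
place of $\beta$, to get $\nu_m\in\Delta_m$ with
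$\rho(\Phi(\mu_m),\Phi(\nu_m))\leq2^{1-m}$. Then $(\Phi(\nu_m))$ is
$\rho$-Cauchy, so $q$ has the selection property.
\end{proof}

In most applications the hypothesis is checked on trees. A \emph{tree of
height $n$} in $Z$ will mean a relatively weakly compact family $(z_\sigma)$
indexed by the nonempty sequences $\sigma$ of at most $n$ positive integers.
Its \emph{branch sums} are the vectors
$z_{(i_1)}+z_{(i_1,i_2)}+\dots+z_{(i_1,\dots,i_n)}$. The tree is \emph{null}
for a family of seminorms if, whenever $\sigma$ has length less than $n$
(possibly zero), the sequence $(z_{(\sigma,i)})_i$ tends to $0$ weakly and in
each of those seminorms.

\begin{lemma}\label{L:trees}
Let $p_1,p_2,\dots$ be tame seminorms on $Z$. Suppose that there are $n\in\N$
and $\theta<1$ such that every tree of height $n$ in $B_Z$ that is null for
$(p_l)$ has a branch sum of norm at most $\theta n$. Then $Z$ is tame.
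\end{lemma}

\begin{proof}
Scale so that $p_l\leq\|\cdot\|$ and put $p=\sum2^{-l}p_l$. Since
$c_1(p,p_1+\dots+p_N)\leq2^{-N}$, Lemma \ref{L:tower} shows that $p$ is tame.
A tree is null for $(p_l)$ exactly when it is null for $p$. Let $b_m$ be the
supremum, over all such trees of height $m$ in $B_Z$, of the infimum of the
norms of the branch sums divided by $m$. By hypothesis $b_n<1$.

The usual blocking argument gives $b_{mn}\leq b_mb_n$. Indeed, take a null
tree of height $mn$ in $B_Z$ and let $b>b_n$. Choose functionals
$g_l\in B_{Z^*}$ that separate the points of its closed span, and put
$\tilde p=p+\sum2^{-l}|g_l|$. For a given $i$, delete every node at which
$\tilde p>1/i$, together with its descendants. Each remaining node, and the
root, loses only finitely many immediate successors. So the first $n$ levels
have a branch sum $y_i$ with $\|y_i\|\leq bn$ and $\tilde p(y_i)\leq n/i$.
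The $y_i$ lie in a weakly compact set, hence they tend to $0$ weakly as well
as in $p$. Repeat the construction above the last node of each chosen branch,
for $m$ rounds in all. After division by $bn$, the vectors obtained form a
null tree of height $m$ in $B_Z$. Thus $b_{mn}\leq b_mb$, as required, and it
follows that $\inf_mb_m=0$.

If $F$ is a $p$-convergent $m$-array, the vectors $m(F_j-F_{j-1})$ form a
null tree in $B_Z$ with branch sums $m(F(\bi)-F_0)$. If
$\Lim\|F(\bi)-F_0\|>b$, there is an infinitely branching subtree on all of
whose branches $\|F(\bi)-F_0\|>b$. Therefore $c_m(\|\cdot\|,p)\leq b_m$, and
Lemma \ref{L:tower} applies.
\end{proof}

We recall three definitions. The weak$^*$ uniform Kadec-Klee property of
$Z^*$ asks that to each $\eps>0$ there correspond a $\delta>0$ such that
$\|f\|<1-\delta$ whenever $f$ is the weak$^*$ limit of a sequence $(f_j)$ in
$B_{Z^*}$ with $\inf_{j\ne l}\|f_j-f_l\|>\eps$. The $\eps$-derived set of a
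weak$^*$ compact set consists of the points all of whose relative weak$^*$
neighborhoods have diameter greater than $\eps$. The Szlenk index of $Z$ is
at most $\omega$ if, for each $\eps>0$, finitely many such derivations reduce
$B_{Z^*}$ to the empty set. Finally, $R(Z)$ is the supremum of
$\liminf_j\|z+z_j\|$ over $z\in B_Z$ and weakly null sequences $(z_j)$ in
$B_Z$.

\begin{theorem}\label{T:basic}
Each of the following conditions implies that $Z$ is tame, and hence that $Z$
has the weak fixed point property in every equivalent norm:
\begin{enumerate}
\item[(a)] $R(Z)<2$; in particular, $Z$ has the Schur property;
\item[(b)] $B_{Z^*}$ is weak$^*$ sequentially compact and $Z^*$ has the
weak$^*$ uniform Kadec-Klee property;
\item[(c)] the Szlenk index of $Z$ is at most $\omega$;
\item[(d)] $Z$ has Rademacher type $r$ for some $r>1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Lemma \ref{L:trees} with $n=2$ and all $p_l=0$.

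It is known that (b) implies (a), and we include the argument. Take
$\delta<1/5$ corresponding to $\eps=1/2$. If $R(Z)=2$, there are $z\in B_Z$,
a weakly null sequence $(z_j)$ in $B_Z$, and $f_j\in B_{Z^*}$ such that
$f_j(z)$ and $f_j(z_j)$ exceed $1-\delta$. Passing to a subsequence, assume
that $f_j\to f$ weak$^*$ and that $|f_j(z_l)|<\delta$ for $j<l$. Then
$\|f_l-f_j\|>3/5$ for $j<l$, while $\|f\|\geq1-\delta$. This is a
contradiction.

For (c), choose $n$ so that the $n$th $\frac12$-derived set of $B_{Z^*}$ is
empty. Suppose that all branch sums of some weakly null tree of height $n$ in
$B_Z$ have norm greater than $n-\frac14$. For $\tau$ of length $n$, let
$f_\tau$ norm the corresponding branch sum. Then $f_\tau>\frac34$ at every
vector on that branch. For shorter $\sigma$, define $f_\sigma$ recursively as
the weak$^*$ limit of $(f_{(\sigma,i)})_i$ along $\U$. For large $i$,
\[
\|f_{(\sigma,i)}-f_\sigma\|\geq\tfrac34-f_\sigma(z_{(\sigma,i)})>\tfrac12 .
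\]
By downward induction, $f_\sigma$ lies in the $(n-j)$th derived set when
$\sigma$ has length $j$. For $j=0$ this is impossible, so Lemma \ref{L:trees}
applies with all $p_l=0$.

For (d), we use the theorem of Ivanisvili, van Handel, and Volberg \cite{IVV}
that Rademacher type $r$ implies Enflo type $r$: there is $M$ such that, for
all $n$ and all $G:\{-1,1\}^n\to Z$,
\[
\mathbb E\|G(\xi)-G(-\xi)\|^r\leq
M\sum_{j=1}^n\mathbb E\|G(\xi)-G(\xi^{(j)})\|^r .
\]
Here $\xi$ is uniformly distributed and $\xi^{(j)}$ is $\xi$ with its $j$th
sign reversed. We combine this with an interlacing argument of Kalton
\cite{Ka}. Let $F$ be an $n$-array, put $c=\Lim\|F(\bi)-F_0\|$, and let
$f(\bi)\in B_{Z^*}$ norm $F(\bi)-F_0$. Take variables
$i_1^+,i_1^-,\dots,i_n^+,i_n^-$, let $\Lim'$ denote the iterated $\U$-limit
in this order, and put $\bi^\xi=(i_1^{\xi_1},\dots,i_n^{\xi_n})$. In the
pairing of $f(\bi^\xi)$ with $F(\bi^{-\xi})-F_0$, each variable occurs on
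only one side. So each limit can be taken inside the pairing, as a weak$^*$
or a weak limit, and $\Lim'$ of the pairing is $0$. Consequently
\[
\Lim'\|F(\bi^\xi)-F(\bi^{-\xi})\|\geq c\qquad\text{for every }\xi .
\]
Taking $G(\xi)=F(\bi^\xi)$ gives $c^r\leq Mn^{1-r}$. Hence
$c_n(\|\cdot\|,0)\to0$, and Lemma \ref{L:tower} applies.
\end{proof}

Thus the examples in \cite{DRT}, which include the compact operators on a
Hilbert space and the predual $C(\mathbb T)/A_0$ of $H^1$, keep the weak
fixed point property under every renorming. Part (d) covers $E$-convex
spaces, since they are superreflexive. So far Lemma \ref{L:trees} has been
used only with zero seminorms. Its general form allows the result to be
iterated.

\begin{theorem}\label{T:sums}
Every $c_0$-sum, and every $\ell^r$-sum with $1<r<\infty$, of tame spaces is
tame. If $Z$ is tame and $L$ is a scattered compact Hausdorff space, then
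$C(L,Z)$ is tame.
\end{theorem}

\begin{proof}
It is enough to consider countable sums. Let $p_l$ be the norm of the $l$th
coordinate. If $z$ and $z_j$ are in the unit ball and $p_l(z_j)\to0$ for each
$l$, then $\limsup_j\|z+z_j\|$ is at most $2^{1/r}$ in the $\ell^r$-sum and
at most $1$ in the $c_0$-sum. Apply Lemma \ref{L:trees} with $n=2$.

A separable subspace of $C(L,Z)$ embeds in $C(L_0,Z)$ for some metrizable
continuous image $L_0$ of $L$. Such an image is scattered, hence countable
and homeomorphic to an ordinal interval $[0,\alpha]$ with $\alpha<\omega_1$;
see \cite[\S8]{Se}. We use induction on $\alpha$. The case $\alpha=0$ is the
hypothesis, and a successor step adds one summand $Z$. If $\alpha$ is a limit
ordinal, choose $\alpha_l<\alpha$ increasing to $\alpha$. The seminorms
\[
p_0(z)=\|z(\alpha)\|,\qquad p_l(z)=\max_{t\leq\alpha_l}\|z(t)\|
\]
are tame by the induction hypothesis. Given a tree of height $2$ in the unit
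ball that is null for these seminorms, choose $z$ on the first level with
$p_0(z)<\frac12$. Then choose $l$ with $\|z(t)\|<\frac12$ for $t>\alpha_l$,
and a successor $z'$ of $z$ with $p_l(z')<\frac12$. We have
$\|z+z'\|\leq\frac32$, so Lemma \ref{L:trees} applies.
\end{proof}

The same method works for $C^*$-algebras. A $C^*$-algebra $\mathcal A$ is
\emph{scattered} if it satisfies the following equivalent conditions
\cite{Ch, GhK, Je}: $\mathcal A^*$ has the Radon-Nikod\'ym property;
$\mathcal A$ has no $C^*$-subalgebra isomorphic to $C_0((0,1])$; and there is
a continuous, increasing, well-ordered chain of closed ideals $J_\alpha$ from
$\{0\}$ to $\mathcal A$ in which each $J_{\alpha+1}/J_\alpha$ is isomorphic
to the algebra $\mathcal K(H_\alpha)$ of compact operators on a Hilbert
space.

\begin{corollary}\label{C:algebras}
A $C^*$-algebra has the weak fixed point property if and only if it is
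scattered. For a compact Hausdorff space $L$, the real or complex space
$C(L)$ has the weak fixed point property if and only if $L$ is scattered. In
the scattered cases the spaces are tame, so the property holds in every
equivalent norm.
\end{corollary}

\begin{proof}
A compact space that is not scattered maps continuously onto $[0,1]$
\cite[\S8]{Se}, and $C_0((0,1])$ contains $C[0,1]$ isometrically. So in the
nonscattered cases the space contains an isometric copy of $L^1$, and
Alspach's example applies. In view of Theorem \ref{T:sums}, it remains to
prove that scattered $C^*$-algebras are tame.

Let $J$ be a closed ideal in a $C^*$-algebra $\mathcal B$, and let $E$ be a
countable set of positive contractions in $J$ with
$\inf_{e\in E}\|y-ey\|=0$ for each $y\in J$. We claim that $\mathcal B$ is
tame if the seminorms $\operatorname{dist}(z,J)$ and $\|ez\|$, $e\in E$, are
tame. Given a tree of height $2$ in the unit ball that is null for them,
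choose $z$ on the first level with $\operatorname{dist}(z,J)<\frac14$. Then
choose $e\in E$ with $\|(1-e)z\|<\frac14$, and a successor $z'$ with
$\|ez'\|<\frac14$. Computing in the unitization,
\[
\|ez+(1-e)z'\|\leq\|e^2+(1-e)^2\|^{1/2}\,\|z^*z+z'^*z'\|^{1/2}\leq\sqrt2 .
\]
So $\|z+z'\|\leq\sqrt2+\frac12<2$, and Lemma \ref{L:trees} proves the claim.

First take $\mathcal B=J=\mathcal K(H)$ with $H$ separable, and let $E$ be a
sequence of finite rank projections increasing to the identity. Each
$e\mathcal K(H)$ is isomorphic to a Hilbert space, hence tame, so
$\mathcal K(H)$ is tame. Now let $\mathcal A$ be scattered. Since its
$C^*$-subalgebras are scattered, we may assume that it is separable, and then
the chain $(J_\alpha)$ may be taken countable. Suppose that $\alpha>0$ and
that $J_\beta$ is tame for all $\beta<\alpha$. Let $J$ be the closure of the
union of these ideals, and let $E$ be the union of a countable approximate
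unit from each. Then $J_\alpha/J$ is zero or a separable $\mathcal K(H)$, and
multiplication by any $e\in E$ maps $J_\alpha$ into some $J_\beta$ with
$\beta<\alpha$. By the claim, $J_\alpha$ is tame.
\end{proof}

We now add the second summand. A \emph{slice} of a bounded set $D$ in a
Banach space $Y$ is a set $\{u\in D:\psi(u)>\sup_D\psi-\eta\}$ with
$\psi\in B_{Y^*}$ and $\eta>0$. The space $Y$ is \emph{strongly regular} if
each nonempty, closed, bounded, convex subset has convex combinations of
slices of arbitrarily small diameter \cite{GGMS}. The Radon-Nikod\'ym
property corresponds to using a single slice. The functionals $f_i$ in the
next proof, the telescoping sum, and the device of choosing points before
their weights, with summable errors, are all adapted from \cite{OA}. Compare
also the use of minimality in \cite[Lemma 3.1]{Ba}.

\begin{theorem}\label{T:main}
If $Y$ is strongly regular and $Z$ is tame, then every Banach space
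isomorphic to a subspace of $Y\oplus Z$ has the weak fixed point property.
\end{theorem}

\begin{proof}
Let $U:X\to Y$ and $V:X\to Z$ be bounded linear operators with
$\|x\|\leq\|Ux\|+\|Vx\|$, and suppose that $X$ fails the weak fixed point
property. By Zorn's Lemma and scaling, there are a weakly compact convex set
$K$ of diameter $1$ and a nonexpansive map $T:K\to K$ such that $K$ has no
proper, nonempty, closed, convex, $T$-invariant subset. The Goebel-Karlovitz
Lemma \cite[page 124]{GK} says that $\|y_i-z\|\to1$ for every $z\in K$
whenever $y_i\in K$ and $d(y_i)\to0$.

Let $\cG$ be the family of self-maps of $K$ generated from the identity and
$T$ by compositions and convex combinations. For each $a\in K$, the set
$\cG a$ is separable, convex, and $T$-invariant. By minimality,
\begin{equation}\label{E:dense}
\cG a\text{ is norm dense in }K .
\end{equation}
In particular $K$ is separable, and by passing to subspaces we may assume
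that $X$, $Y$, and $Z$ are separable.

Let $\cS$ be the family generated in the same way when constant maps are
also allowed. It is separable for uniform convergence. Give the identity and
$T$ \emph{weight} $1$ and the constant maps weight $0$. Weights multiply
under composition and are averaged under convex combination. (A map with
several expressions may have several weights.) If $S\in\cS$ has weight $s$,
then $S$ is $s$-Lipschitz and there is a constant $c_S$ with
\begin{equation}\label{E:weight}
\|Sy-y\|\leq1-s+c_S\,d(y),\qquad y\in K .
\end{equation}
This is clear for the generators and passes to convex combinations. It passes
to compositions because $\|SS'y-y\|\leq s\|S'y-y\|+\|Sy-y\|$.

Take $\Phi$ from Lemma \ref{L:simplex} and apply the selection property in
$Z$ to the maps $VS\Phi$, with $S$ in a countable dense subset of $\cS$. This
gives $y_i\in K$ such that $d(y_i)\to0$ and $(VSy_i)$ converges in norm for
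every $S\in\cS$. We may assume that $(y_i)$ converges weakly to some
$a\in K$.

Let $(z_l)$ be dense in $K$ and let $f_i\in B_{X^*}$ norm
$y_i-\sum2^{-l}z_l$. The numbers $1-f_i(y_i-z_l)$ are nonnegative, and by the
Goebel-Karlovitz Lemma their average with weights $2^{-l}$ tends to $0$.
Hence $f_i(y_i-z)\to1$ for every $z\in K$, and so $f_i\to0$ pointwise on
$K-K$. By the Hahn-Banach theorem, $f_i=g_iU+h_iV$ with $g_i\in B_{Y^*}$ and
$h_i\in B_{Z^*}$. Passing to a subsequence, assume that $g_i\to g$ and
$h_i\to h$ weak$^*$. Then $gU+hV$ vanishes on $K-K$. Put
$\varphi_i=(g_i-g)U$. These functionals tend to $0$ pointwise on $X$, satisfy
$|\varphi_i(x)|\leq2\|Ux\|$, and agree with $f_i-(h_i-h)V$ on $K-K$. Since
$(VSy_i)$ converges in norm, \eqref{E:weight} gives
\begin{equation}\label{E:detect}
\liminf_i\varphi_i(Sy_i-z)=\liminf_if_i(Sy_i-z)\geq s
\end{equation}
for every $z\in K$ and every $S\in\cS$ of weight $s$.

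Consider the subset
\[
A=\{(Sa-Sz)/s:z\in K,\ S\in\cS\text{ has weight }s>0\}
\]
of $B_X$, and let $D$ be the closed convex hull of $U(A\cup-A)$. There are
slices $D_r=\{u\in D:\psi_r(u)>\sup_D\psi_r-\eta\}$, $1\leq r\leq m$, and
convex coefficients $\lambda_r$ such that $\sum\lambda_rD_r$ has diameter
less than $1/8$. Choose $0<\delta<\eta$ so that
\begin{equation}\label{E:delta}
(1+4\|U\|)\delta\leq\tfrac14
\quad\text{and}\quad
4\delta+m(1+3\|U\|)\delta/\eta<1 .
\end{equation}
Pick $x^r\in A\cup-A$ with $\psi_r(Ux^r)>\sup_D\psi_r-\delta$. Changing the
signs of all $\psi_r$ and $x^r$ if necessary, we may assume that
$I=\{r:x^r\in A\}$ satisfies $\sum_{r\in I}\lambda_r\geq\frac12$. For
$r\in I$, write $x^r=(S^ra-S^rz^r)/s^r$, where the superscripts are indices.
By \eqref{E:dense}, choose $G^r\in\cG$ with $\|G^ra-z^r\|<\delta$.

For $\nu\in\Delta$, the map
\[
S^r_{i,\nu}\,y=S^r\Big(\sum_{l<i}\nu(l)y_l+\nu(i)y+\sum_{l>i}\nu(l)z^r\Big)
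\]
has weight $s^r\nu(i)$. By passing to a subsequence of $(y_i,\varphi_i)$ and
renumbering, we can arrange that, for all $i\in\N$, $r\in I$, and
$\nu\in\Delta$,
\begin{gather}
\|G^ry_i-y_i\|<\delta,\qquad|\varphi_i(x^r)|<\delta,\label{E:late}\\
\varphi_i\big(S^r_{i,\nu}\,y_i-S^r_{i,\nu}\,z^r\big)
\geq s^r\big(\nu(i)-2^{-i}\delta\big).\label{E:piece}
\end{gather}
Indeed, \eqref{E:late} holds for all sufficiently late terms. Once the first
$i-1$ terms have been chosen, $S^r_{i,\nu}\,y$ depends on $\nu$ only through
$(\nu(1),\dots,\nu(i))$, which ranges over a compact set, and the dependence
is Lipschitz uniformly in $y$. So \eqref{E:detect} holds uniformly in these
parameters, and any sufficiently late term satisfies \eqref{E:piece} when
taken as the $i$th one.

By Mazur's theorem, fix $\nu\in\Delta$ with $\|\sum\nu(i)y_i-a\|<\delta$. For
$i$ in the support of $\nu$, put
\[
w^r_i=\frac{S^r_{i,\nu}\,y_i-S^r_{i,\nu}\,z^r}{s^r\nu(i)},\qquad
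x^r_i=\frac{S^r_{i,\nu}G^ry_i-S^r_{i,\nu}G^ra}{s^r\nu(i)} .
\]
Then $x_i^r\in-A$ and $\|x^r_i-w^r_i\|\leq2\delta$. Since
$S^r_{i,\nu}\,y_i=S^r_{i+1,\nu}\,z^r$, the sum $\sum_i\nu(i)w^r_i$ telescopes
to $\big(S^r(\sum\nu(i)y_i)-S^rz^r\big)/s^r$. Therefore
\[
\Big\|x^r-\sum_i\nu(i)x^r_i\Big\|\leq3\delta .
\]
It follows that the nonnegative numbers $\sup_D\psi_r-\psi_r(Ux^r_i)$ have
$\nu$-mean at most $(1+3\|U\|)\delta$. So the indices $i$ with
$Ux^r_i\notin D_r$ have $\nu$-measure at most $(1+3\|U\|)\delta/\eta$. The
indices with $\nu(i)<4\delta\,2^{-i}$ have $\nu$-measure at most $4\delta$.
By \eqref{E:delta}, there is an $i$ such that $\nu(i)\geq4\delta\,2^{-i}$ and
$Ux^r_i\in D_r$ for all $r\in I$.

For this $i$, \eqref{E:piece} gives $\varphi_i(w_i^r)\geq\frac34$, and hence
\[
\varphi_i(x^r_i-x^r)\geq\tfrac34-4\|U\|\delta-\delta\geq\tfrac12,
\qquad r\in I .
\]
Let $x=\sum_{r\in I}\lambda_r(x^r_i-x^r)$. Then
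$2\|Ux\|\geq\varphi_i(x)\geq\frac14$. But $Ux$ is the difference of two
points of $\sum\lambda_rD_r$, so $\|Ux\|<\frac18$. This contradiction
completes the proof.
\end{proof}

The dual of a Banach space that does not contain $\ell^1$ is strongly regular
\cite[Chapter VI]{GGMS}. This gives a further consequence for dual spaces.

\begin{corollary}\label{C:dual}
If $X$ does not contain an isomorphic copy of $\ell^1$, then $X^*$ has the
weak fixed point property in every equivalent norm.
\end{corollary}

Corollary \ref{C:dual} applies to the dual of the James tree space, which
fails the Radon-Nikod\'ym property. Theorem \ref{T:main} also applies to
every renorming of $c_0(\ell^r)$ for $1\leq r<\infty$, and to every renorming
of $Y\oplus C([0,\alpha])$ with $Y$ reflexive and $\alpha$ any ordinal.

These results do not characterize the weak fixed point property, and we do
not claim that they contain every known sufficient condition. In particular,
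we have not deduced from them the criterion in \cite{DRT} concerning infinite
symmetrically separated sets, or the general growth and quotient criteria in
\cite{Ba}. By Theorem \ref{T:tame} and Alspach's example, $L^1$ is not tame.
We do not know whether every space with a separable dual is tame, or even
whether every such space has the weak fixed point property.

\end{document}
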